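\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\boldsymbol e}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\supp}{supp}
\title{Four Obstructions Characterize Immunity\\ to the Strong Braess Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strategy system of a nonatomic congestion game is \emph{immune} to the strong Braess paradox if lowering resource costs or demands can never raise a population's equilibrium cost. Chen, Wang, and Yu characterized immunity by series-parallel conditions on all tuples of menus, that is, on the sets of cheapest strategies under positive resource weights. There may be exponentially many such tuples, and the complexity of recognition was left open.

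We prove that a system is immune if and only if it avoids four explicit obstructions. Each involves at most four strategies and at most two populations. Both bounds are optimal, and no obstruction can be dropped. It follows that immunity of explicitly listed strategy families can be decided in strongly polynomial time, and that a system is immune whenever every pair of its populations is. Every nonimmune system admits a paradox in which at most three resources have nonconstant costs. The same four obstructions determine when equilibrium loads are monotone in all demands.
\end{abstract}

\section{Introduction}
A cheaper resource can make a congestion game more expensive for its players, as Braess's network shows \cite{braess}. Whether this can happen for some choice of costs and demands depends only on the strategy system: which resource sets each population may use, and which resources are shared. Fujishige et al.\ \cite{fujishige} asked for a description of the systems in which it cannot.

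Chen, Wang, and Yu \cite{cwy} gave such a description. For each assignment of positive weights to the resources, they collect every population's cheapest strategies and impose series-parallel conditions on an associated matroid. These collections can be arbitrarily large and exponentially numerous. For explicitly listed strategies the criterion places immunity in coNP, and \cite[Sections 7 and 8]{cwy} asks whether recognition is polynomial or coNP-hard, and whether a smaller sufficient collection of menus can be found efficiently. We answer both questions by showing that every failure of immunity is visible on at most four strategies.

\subsection{Main contributions}
First, we give a \emph{finite list of obstructions} (Theorem~\ref{thm:main}). Two concern a single population and two concern a pair of populations. Each is an incidence pattern of three or four strategies that are simultaneously the cheapest ones under some positive weights. The list is irredundant, and its bounds are attained (Proposition~\ref{prop:sharp}). In contrast, no finite list of excluded minors, taken by deleting and contracting resources, describes immunity (Proposition~\ref{prop:minors}).

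Second, we obtain \emph{polynomial-time recognition} (Theorem~\ref{thm:algorithm}). For $N$ strategies in total, $O(N^4)$ linear feasibility tests decide immunity, however many populations there are.

Third, we derive \emph{structural consequences}. Immunity is a pairwise property of populations, and it is equivalent to monotonicity of equilibrium loads in the demands. The edges of any graph, and the vertex covers of any bipartite graph, form immune single-population families (Corollary~\ref{cor:classes}).

\subsection{High-level ideas}
By \cite{cwy}, a nonimmune system has a face of its load polytope for which some population's load equations have a basic solution with a negative coordinate $y$. We take such a face of minimum dimension, and use as coordinates the loads $u_k$ that vanish at this solution. Minimality is very restrictive. After scaling, each facet on which $y$ varies has an equation $\sum_{k\in B}u_k=sy$ with $s\ge1$, and this equation holds for every population separately. Moreover, no facet lies in a hyperplane $u_k=0$.

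The facet equations force a special form on the edges along which $y$ varies. Because strategies are $0$--$1$ vectors, we can find an edge at which the tangent cone has only two kinds of extreme rays. In dimension four or more, this cone would have a facet $u_k=0$. So the dimension is at most three, and the remaining cases give the four obstructions.

\subsection{Related work}
\paragraph{Characterizations of immunity.}
Fujishige et al.\ \cite{fujishige} showed that matroid bases are the structure needed when the sharing of resources may vary. For fixed sharing, the closest work is \cite{cwy}, from which we take the model, the notion of exposure, and the criterion in Proposition~\ref{prop:cwy}. Three of our obstructions are modelled on known examples: Braess's network, the nonbinary family in \cite[Example 7.3]{cwy}, and Fisk's network \cite{fisk} (see also \cite[Example 7.5]{cwy}). The new point is that these three patterns and one more account for every paradox.

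\paragraph{Networks and recognition.}
Milchtaich \cite{milchtaich} characterized immune two-terminal networks as series-parallel. Chen, Diao, and Hu \cite{cdh} treated multicommodity networks, with conditions on single commodities and on pairs. Our pairwise statement extends this feature to arbitrary set systems. Polynomial recognition algorithms for directed networks appear in \cite{cgs,ms}; their input is a graph rather than a list of strategies.

\paragraph{Monotonicity.}
Cominetti, Dose, and Scarsini \cite{cds} studied when equilibrium loads are nondecreasing in every demand. They proved this for singleton games and for constrained series-parallel games. A standard envelope argument identifies this property with immunity, so our theorem gives an exact condition for it.

\subsection{Paper organization}
Section~\ref{sec:model} states the model and the results. Section~\ref{sec:paradox} turns obstructions into paradoxes. Section~\ref{sec:geometry} analyzes a minimal counterexample, and Section~\ref{sec:classification} classifies it. Section~\ref{sec:examples} treats sharpness, applications, and recognition.

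\section{Model and main results}\label{sec:model}
We write $ab$ for $\{a,b\}$, $\chi^S$ for the incidence vector of $S$, $\ee_k$ for a unit vector, and $x(B)$ for $\sum_{k\in B}x_k$. The restriction of $x$ to the coordinates in $Z$ is $x_Z$.

\subsection{Fixed sharing and immunity}
A \emph{system} consists of a finite resource set $E$, a finite set $I$ of populations, and nonempty families $\F_i\subseteq2^E\setminus\{\varnothing\}$ of strategies. A \emph{subsystem} keeps a nonempty set of populations with their full families. An instance adds demands $d_i>0$ and continuous nondecreasing costs $c_r:\R_+\to\R_+$, $r\in E$.

Each population distributes its demand over its strategies. This produces a load vector $x$, at which strategy $S$ costs $\sum_{r\in S}c_r(x_r)$. In a \emph{Wardrop equilibrium}, each population uses only its cheapest strategies. Equilibrium loads are the minimizers of the potential $\Phi(x)=\sum_r\int_0^{x_r}c_r$ over feasible loads. The equilibrium cost $\lambda_i(c,d)$ of population $i$ is unique. For strictly increasing costs the loads are unique too. These quantities depend continuously on the data; see \cite[Section 2.1 and Lemma A.1]{cwy}.

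The system is \emph{immune} if $\lambda_i(\bar c,\bar d)\le\lambda_i(c,d)$ for all $i$ whenever $\bar c\le c$ pointwise and $0<\bar d\le d$. A violation is a \emph{strong Braess paradox}.

\subsection{Exposed menus and basic points}
A \emph{menu} is a nonempty subfamily $\HH_i\subseteq\F_i$. A tuple of menus, one for each population of a subsystem, is \emph{exposed} if there is a single $q\in\R^E_{>0}$ such that each $\HH_i$ is the set of all minimizers of $q(S)$ over $\F_i$. This is joint positive exposure in the terminology of \cite{cwy}. To such a tuple we attach
\[
G_i=\conv\{\chi^S:S\in\HH_i\},\qquad G=\sum_iG_i,\qquad A_i=G_i+L,
\]
where $L$ is the direction space of $G$. Thus $L$ is spanned by the differences $\chi^S-\chi^T$ of strategies in a common menu, and each $A_i$ is a translate of $L$. The \emph{dimension} of the tuple is $\dim L$.

A point of an affine space $A\subseteq\R^E$ is \emph{basic} if, for some $X\subseteq E$, it is the only point of $A$ that vanishes on $X$. In that case $X$ contains a \emph{coordinate set} $Z$, meaning that $x\mapsto x_Z$ is a bijection from $A$ to $\R^Z$. An exposed tuple is \emph{safe} if all basic points of all the spaces $A_i$ are nonnegative.

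\begin{proposition}[{\cite[Proposition 5.1 and Corollary 2.9]{cwy}}]\label{prop:cwy}
A system is immune if and only if every exposed tuple $(\HH_i)_{i\in I}$ is safe. A nonimmune system has a paradox with unit demands and affine costs of positive slope, in which only one intercept is lowered.
\end{proposition}

The series-parallel conditions in the main theorems of \cite{cwy} are an equivalent form of safety.

\subsection{The characterization}
The \emph{trace} of a strategy on a resource set is its intersection with that set.

\begin{definition}[Obstructions]\label{def:obstruction}
An \emph{obstruction} is an exposed tuple $(\HH_v)$ or $(\HH_v,\HH_j)$, for one or two populations, together with $Z\subseteq E$ and $e\in E\setminus Z$, whose traces on $Z\cup\{e\}$ form a row of the following table. Each menu has exactly one strategy for each listed trace.
\begin{center}
\begin{tabular}{llll}
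\toprule
Type & $Z$ & Traces of $\HH_v$ & Traces of $\HH_j$\\
\midrule
S1 & $ab$ & $a,\ b,\ abe$ & \\
S2 & $abf$ & $a,\ abe,\ afe,\ bfe$ & \\
M1 & $a$ & $a$ & $\varnothing,\ ae$\\
M2 & $ab$ & $abe$ & $\varnothing,\ ae,\ be$\\
\bottomrule
\end{tabular}
\end{center}
Nothing is required of the traces outside $Z\cup\{e\}$, or of the other populations.
\end{definition}

\begin{theorem}[Four obstructions]\label{thm:main}
For every system the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system is immune.
\item The system has no obstruction.
\item Every exposed tuple with at most two populations and at most four strategies in total is safe.
\item Every subsystem with at most two populations is immune.
\item For all continuous strictly increasing costs, every equilibrium load is nondecreasing in every demand.
\end{enumerate}
If these conditions fail, there is a paradox with unit demands in which at most three resources have affine costs, all other costs are constant, and one of these constants is lowered.
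\end{theorem}

\begin{theorem}[Recognition]\label{thm:algorithm}
Let the strategies be listed explicitly, and let $N=\sum_i|\F_i|$. Immunity can be decided in strongly polynomial time, using $O(N^4)$ linear feasibility tests. Each has $|E|$ variables, at most $N+|E|$ constraints, and data in $\{-1,0,1\}$. For a nonimmune system the algorithm returns an obstruction.
\end{theorem}

\section{From obstructions to paradoxes}\label{sec:paradox}
Two facts can be read from the table. First, $x(Z)-x_e$ equals $1$ on the strategies of $\HH_v$ and $0$ on those of $\HH_j$. Second, exactly one menu has several strategies, and their traces on $Z$ are $|Z|+1$ affinely independent points. Hence $Z$ is a coordinate set for $L$, and
\[
\theta=\chi^Z-\ee_e\in L^\perp .
\]
The point of $A_v$ that vanishes on $Z$ has $x_e=-1$. So every obstruction is unsafe.

The next construction adapts the relative-interior perturbation of \cite[Proposition 5.1]{cwy}.

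\begin{proposition}\label{prop:witness}
A system with an obstruction has a paradox with unit demands in which only the resources of $Z$ have nonconstant costs, these costs are affine, and only the cost of $e$ is lowered.
\end{proposition}
\begin{proof}
The positive vectors exposing the obstruction form a nonempty open subset of $L^\perp$. Choose $q$ in this set so that it is orthogonal to none of the finitely many differences $\chi^S-\chi^T$ that lie outside $L$. Extend the tuple to all populations by taking their $q$-minimal strategies. By the choice of $q$, the extended tuple still has direction space $L$. Let $x^0$ lie in the relative interior of its polytope $G$.

Choose $\varepsilon>0$ with $\varepsilon x^0_k<q_k$ for all $k\in Z$, and set
\[
c_k(s)=q_k+\varepsilon(s-x^0_k)\quad(k\in Z),\qquad c_r(s)=q_r\quad(r\notin Z).
\]
The resource costs at $x^0$ are $q$, so $x^0$ is an equilibrium load for unit demands.

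Now lower $c_e$ by $\delta\in(0,q_e)$. Let $g\in L$ be the vector with $g_k=1$ for all $k\in Z$. At the load $x^0+(\delta/\varepsilon)g$, the new resource costs are $q+\delta\theta$. For small $\delta$ this load belongs to $G$, and $q+\delta\theta$ exposes the same menus because $\theta\in L^\perp$. The load is therefore an equilibrium. Since $\theta(S)=1$ for $S\in\HH_v$, the cost of population $v$ has risen by $\delta$.
\end{proof}

\begin{proposition}\label{prop:loads}
Conditions \textup{(i)} and \textup{(v)} of Theorem~\ref{thm:main} are equivalent.
\end{proposition}
\begin{proof}
Fix strictly increasing costs, a population $i$, a resource $e$, and all demands other than $d_i$. Give population $i$ demand $t>0$ and add $\gamma\ge0$ to $c_e$. Let $V(t,\gamma)$ be the minimum potential, and let $x_e(t,\gamma)$ and $\lambda_i(t,\gamma)$ be the equilibrium values.

As a minimum of affine functions of $\gamma$, the function $V$ is concave in $\gamma$ with supergradient $x_e$. It is convex in $t$ with subgradient $\lambda_i$. Indeed, if $x$ is the equilibrium at $t$, with resource costs $p$, and $x'$ is feasible at $t'$, then
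\[
\Phi(x')-\Phi(x)\ge p^\top(x'-x)\ge\lambda_i(t,\gamma)(t'-t).
\]
Computing $V(t',\gamma)-V(t',0)-V(t,\gamma)+V(t,0)$ in two ways gives, for $t<t'$,
\[
\int_0^\gamma\bigl(x_e(t',s)-x_e(t,s)\bigr)\,ds=\int_t^{t'}\bigl(\lambda_i(s,\gamma)-\lambda_i(s,0)\bigr)\,ds .
\]
Under (i) the right side is nonnegative. Dividing by $\gamma$ and letting $\gamma\to0$ gives (v). Under (v) the left side is nonnegative. Dividing by $t'-t$ and letting $t'\to t$ gives $\lambda_i(t,\gamma)\ge\lambda_i(t,0)$. This excludes the affine paradoxes of Proposition~\ref{prop:cwy}, so (i) holds.
\end{proof}

\section{The geometry of a minimal unsafe tuple}\label{sec:geometry}
This section and the next prove the following converse.

\begin{proposition}\label{prop:key}
If some subsystem has an unsafe exposed tuple, then the system has an obstruction.
\end{proposition}

\subsection{Faces and coordinates}
Among the unsafe exposed tuples of all subsystems, fix one of minimum dimension $n$. We have $n\ge1$, since in dimension zero each $A_i$ is a single $0$--$1$ point.

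The face $D$ of $G$ that minimizes a linear functional is the sum of the faces $D_i$ of $G_i$ that minimize it. We call $D_i$ the \emph{$i$-summand} of $D$. We use two facts about summands.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item If $D$ is a proper face with direction space $L_D$, all basic points of each space $D_i+L_D$ are nonnegative.
\item If $T$ is an edge of $D_j$, then $D$ has an edge with $j$-summand $T$.
\end{enumerate}
For (F1), add a small multiple of the functional to the exposing vector. This exposes the tuple formed by the vertices of the $D_i$, which has smaller dimension and is therefore safe. For (F2), minimize over $D$ a generic functional among those whose minimum on $D_j$ is attained exactly on $T$.

Choose a population $v$, a coordinate set $Z$, and a resource $e$ such that the point $z\in A_v$ with $z_Z=0$ has $z_e<0$. Then $|Z|=n$ and $e\notin Z$. There is a unique $\alpha\in\R^Z$ with $x_e=\alpha^\top x_Z$ on $L$. Consequently there are constants $\beta_i$ with
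\begin{equation}\label{eq:beta}
\alpha^\top x_Z-x_e=\beta_i\quad\text{on }A_i,\qquad\text{and}\qquad\beta_v=-z_e>0 .
\end{equation}
Put $u_k=\alpha_kx_k$ for $k\in Z$, and $y=x_e$. A proper face of $G$ is \emph{slanted} if $y$ is not constant on it.

\subsection{Facets}
\begin{lemma}[Facet equations]\label{lem:facets}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\alpha_k$ is positive.
\item No facet of $G$ lies in a hyperplane $x_k=0$ with $k\in Z$.
\item For every slanted facet there are $B\subseteq Z$ and $s\ge1$ such that the equation $u(B)=sy$ defines the facet and holds on each of its summands.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be a facet. Write $L_D=\{x\in L:h^\top x_Z=0\}$ with $h\ne0$, and let $\eta_i$ be the value of $h^\top x_Z$ on $D_i$. By (F1), the basic points of
\[
A_i'=\{x\in A_i:h^\top x_Z=\eta_i\}
\]
are nonnegative. If $\eta_v=0$, then $z$ is a basic point of $A'_v$, which is impossible. This proves (b): if $x_k$ vanished on $D$, it would vanish on the nonnegative summand $D_v$, and $h=\ee_k$ would give $\eta_v=0$.

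Scale $h$ so that $\eta_v=\beta_v$. If $h_k\ne0$, exactly one point of $A'_v$ vanishes on $Z\setminus\{k\}$. It has
\[
x_k=\beta_v/h_k,\qquad x_e=\beta_v(\alpha_k/h_k-1).
\]
Both numbers are nonnegative, so $0<h_k\le\alpha_k$. Since $G$ is bounded, each $k\in Z$ has $h_k\ne0$ for some facet. This proves (a). It also shows that $t_k=h_k/\alpha_k$ lies in $[0,1]$ for every $k$.

Suppose that $D$ is slanted. Then the $t_k$ are not all equal. Whenever $t_k>t_l$, exactly one point of $A'_i$ vanishes on $\{e\}\cup(Z\setminus\{k,l\})$. It solves
\[
u_k+u_l=\beta_i,\qquad t_ku_k+t_lu_l=\eta_i .
\]
Since $u_l\ge0$, we get $\eta_i\le t_k\beta_i$. For $i=v$ this forces $t_k=1$. Hence $t$ takes exactly two values, $1$ and some $\tau\in[0,1)$, and $\eta_i\le\beta_i$ for all $i$.

For $k$ with $t_k=1$, the unique point of $A'_i$ vanishing on $Z\setminus\{k\}$ has $y=\eta_i-\beta_i$. Thus $\eta_i\ge\beta_i$, and equality holds. So $t^\top u=u(Z)-y$ on every $D_i$. This is the equation in (c), with $B=\{k:t_k=\tau\}$ and $s=1/(1-\tau)$.
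\end{proof}

From now on we work in the space $\R^Z\times\R$ with coordinates $(u,y)$. There $A_i$ is the hyperplane $u(Z)-y=\beta_i$, the space $L$ is the hyperplane $u(Z)=y$, and $\aff G$ is the hyperplane $u(Z)-y=\beta$, where $\beta=\sum_i\beta_i$.

For a slanted face $D$, let $\Lambda_D$ be the linear subspace defined by the equations $u(B)=sy$ of the facets containing $D$. It contains $D$ and all its summands, and it meets $L$ in $L_D$. It is not contained in $L$, because $\beta_v\ne0$. Therefore
\begin{equation}\label{eq:Lambda}
\dim\Lambda_D=\dim D+1,\qquad \Lambda_D\cap A_v=D_v+L_D .
\end{equation}

\subsection{Edges}
In this subsection $n\ge2$, so that edges are proper faces.

\begin{lemma}[Slanted edges]\label{lem:edges}
For every slanted edge $D$ there are $k\in Z$ and $w\in\R^Z_+$ with $w_k=0$ such that
\[
\Lambda_D=\spanop\{(\ee_k,0),(w,1)\}.
\]
Every facet containing $D$ has $k\notin B$ and $w(B)=s$. In particular, $w(Z)\ge1$.
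\end{lemma}
\begin{proof}
The line $\Lambda_D\cap A_v$ has exactly one point with $y=0$. By (F1) this point is nonnegative. It satisfies $u(Z)=\beta_v>0$, and $u(B)=0$ for every facet containing $D$. So any $k$ with $u_k>0$ lies in none of these sets $B$, and $(\ee_k,0)\in\Lambda_D$.

By \eqref{eq:Lambda}, we can complete a basis of $\Lambda_D$ with a vector $(w,1)$ having $w_k=0$. A point of $D$ with $y>0$ has $u_l=yw_l$ for $l\ne k$, so $w\ge0$. The facet equations now give $w(B)=s\ge1$.
\end{proof}

The next lemma is the source of the dimension bound.

\begin{lemma}[Edges with $w(Z)=1$]\label{lem:tight}
Suppose that $w(Z)=1$ in Lemma~\ref{lem:edges}. Then $w=\ee_l$ for some $l\ne k$, and $n\le3$. If $n=3$ and $Z=\{k,l,m\}$, the two facets containing $D$ are given by
\begin{equation}\label{eq:two-facets}
u_l\le y\qquad\text{and}\qquad u_l+u_m\ge y .
\end{equation}
These inequalities hold on every $G_i$. Each point of the two facets outside $D$ has $u_m>0$.
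\end{lemma}
\begin{proof}
Every facet containing $D$ has $1\le s=w(B)\le1$. Thus $s=1$ and $\supp w\subseteq B$. If $\supp w$ contained distinct elements $l,l'$, then $(\ee_l-\ee_{l'},0)$ would lie in $\Lambda_D$. But the vectors of $\Lambda_D$ with $y=0$ are the multiples of $(\ee_k,0)$. Hence $w=\ee_l$.

Assume $n\ge3$ and put $M=Z\setminus\{k,l\}$. The linear map
\[
\pi(u,y)=(u_M,\ u_l-y)\in\R^M\times\R
\]
has kernel $\Lambda_D$. It maps $\aff G$ onto $\R^M\times\R$, with fibres parallel to $D$, and it sends $D$ to the origin. So the cone $C$ generated by $\pi(G)$ is pointed and full-dimensional. Its faces correspond to the faces of $G$ containing $D$.

\emph{Step 1: the extreme rays of $C$.}
Let $(r,\rho)$ span an extreme ray; note that $r\ge0$. The corresponding two-dimensional face $D'$ is proper and slanted, and \eqref{eq:Lambda} gives $\Lambda_{D'}=\pi^{-1}(\R(r,\rho))$. Each facet containing $D'$ has $l\in B$, $k\notin B$, and $s=1$. Its equation therefore says
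\begin{equation}\label{eq:ray}
\rho=-r(B\setminus\{l\}).
\end{equation}
In particular $r\ne0$. After scaling, $r(M)=1$ and $-1\le\rho\le0$.

The vectors of $\Lambda_{D'}$ with $y=u_k=0$ are the multiples of the one with $u_M=r$ and $u_l=\rho$. If $\rho>-1$, exactly one multiple lies in $A_v$, and its factor $\beta_v/(1+\rho)$ is positive. This point is basic in $\Lambda_{D'}\cap A_v$, so (F1) gives $\rho\ge0$. Thus $\rho\in\{0,-1\}$.

By \eqref{eq:ray}, each of the sets $B$ now either contains $\supp r$ or is disjoint from it. If $\supp r$ contained distinct elements $m,m'$, then $(\ee_m-\ee_{m'},0)$ would lie in $\Lambda_{D'}$. Its image under $\pi$ is not a multiple of $(r,\rho)$, a contradiction. So every extreme ray is spanned by $(\ee_m,0)$ or $(\ee_m,-1)$ for some $m\in M$.

\emph{Step 2: the dimension bound.}
Since $C$ is full-dimensional, every $m\in M$ occurs in an extreme ray, and some $m_0\in M$ occurs in rays of both kinds. Suppose there is $m\in M\setminus\{m_0\}$. The extreme rays not involving $m$ then span the hyperplane $u_m=0$. Since $u_m\ge0$ on $C$, this hyperplane defines a facet of $C$, and hence of $G$. This contradicts Lemma~\ref{lem:facets}(b).

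Thus $M$ has one element $m$, and $C$ is generated by $(1,0)$ and $(1,-1)$. This gives \eqref{eq:two-facets} and the last assertion. The summands of a facet optimize the same functional as the facet does, and by Lemma~\ref{lem:facets}(c) they satisfy its equation. Hence \eqref{eq:two-facets} holds on every $G_i$.
\end{proof}

\section{Classification of minimal unsafe tuples}\label{sec:classification}
We keep the notation of Section~\ref{sec:geometry}. The vertices of $G_i$ are exactly the strategies of $\HH_i$, and each is determined by its trace on $Z$. Traces below are taken on $Z\cup\{e\}$.

Call a population $j$ \emph{active} if $y$ is not constant on $G_j$. There is an active population, because $\alpha\ne0$. A vertex is \emph{lower} if $y=0$ and \emph{upper} if $y=1$.

Suppose first that $n=1$ and $Z=\{a\}$. An active menu $\HH_j$ has two strategies, which differ in both $a$ and $e$. Since $\alpha_a>0$, their traces are $\varnothing$ and $ae$, and $\alpha_a=1$. By \eqref{eq:beta}, $x_a-x_e>0$ on $\HH_v$. So $\HH_v$ consists of one strategy, with trace $a$. The pair $(\HH_v,\HH_j)$ is an obstruction of type M1.

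Assume from now on that $n\ge2$. Let $j$ be active. A vertex that does not optimize a linear functional has an improving edge. Thus every vertex of $G_j$ lies on an edge joining a lower vertex to an upper vertex. By (F2), such an edge is the $j$-summand of a slanted edge of $G$. By Lemma~\ref{lem:edges} and \eqref{eq:beta}, its endpoints are
\begin{equation}\label{eq:endpoints}
(\beta_j\ee_k,\ 0)\qquad\text{and}\qquad\bigl(w+(\beta_j+1-w(Z))\,\ee_k,\ 1\bigr).
\end{equation}
In particular $\beta_j\ge0$. We distinguish whether some active population has $\beta_j>0$.

\subsection{Obstructions for a single population}
\begin{lemma}\label{lem:full}
If $j$ is active and $\beta_j>0$, then $\dim G_j=n$.
\end{lemma}
\begin{proof}
Otherwise some linear functional $\psi(u,y)$ is constant on $G_j$ but not on $G$. By adding a multiple of $u(Z)-y$, we may assume $\psi=0$ on $G_j$; this uses $\beta_j\ne0$.

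Let $D$ be the face of $G$ minimizing $\psi$. It is proper and has $j$-summand $G_j$, so it is slanted. As $G_j\not\subseteq L$, the space $\Lambda_D$ is spanned by $G_j$ and $L_D$, by \eqref{eq:Lambda}. The functional $\psi$ vanishes on both, so $\min_G\psi=0$. The same argument for $-\psi$ gives $\max_G\psi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:single}
If $j$ is active and $\beta_j>0$, then $\HH_j$ is an obstruction of type \textup{S1} or \textup{S2}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:full}, the one-population tuple $(\HH_j)$ has direction space $L$. It is unsafe, since the point of $A_j$ vanishing on $Z$ has $x_e=-\beta_j<0$. We may therefore replace our minimal tuple by $(\HH_j)$, keeping $Z$ and $e$. Now $G=G_j$, $v=j$, and $\beta=\beta_j>0$.

If $n=2$ and $Z=\{a,b\}$, then \eqref{eq:beta} shows that no vertex has $x_Z=0$. The other three $0$--$1$ points must all occur. Since $\alpha>0$, the value of $x_e$ at $(1,1)$ exceeds its values at $(1,0)$ and $(0,1)$. The traces are thus $a,b,abe$, which is type S1.

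Let $n\ge3$. By \eqref{eq:endpoints}, each lower vertex has trace $\{k\}$ for some $k\in Z$ with $\alpha_k=\beta$. Let $R$ be the set of these $k$. If no upper vertex met $R$, then $x(R)+x_e=1$ would hold on $G$. Substituting $x_e=\alpha^\top x_Z-\beta$ would give a nontrivial equation in $x_Z$, contrary to $\dim G=n$.

So for some $k\in R$, the face $x_k=1$ contains both the lower vertex with trace $\{k\}$ and an upper vertex. Within this face, take an edge $D$ from that lower vertex to an upper vertex. Both endpoints have $u_k=\beta$, so \eqref{eq:endpoints} gives $w(Z)=1$. By Lemma~\ref{lem:tight}, we have $Z=\{k,l,m\}$ and $w=\ee_l$. The endpoints of $D$ have traces $k$ and $kle$, and $\alpha_l=1$.

Each facet in \eqref{eq:two-facets} has a vertex outside $D$, at which $u_m=\alpha_m$.
\begin{itemize}
\item On the first facet, $u_k+u_m=\beta$. Since $u_k\in\{0,\beta\}$, we get $\alpha_m=\beta$.
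\item On the second facet, $u_l+u_m=y$ and $u_k=\beta$. Since $u_l,y\in\{0,1\}$, the vertex has trace $kme$, and $\alpha_m=1$.
\end{itemize}
Hence \eqref{eq:beta} reads $x_k+x_l+x_m=1+x_e$. Besides $k$, $kle$, and $kme$, the only possible traces are $l$, $m$, and $lme$. The trace $l$ violates $u_l\le y$. If $m$ occurred, the vertices with traces $k,m,kme$ would lie in a facet $x_l=0$, contrary to Lemma~\ref{lem:facets}(b). As $G$ has at least four vertices, its traces are exactly $k,kle,kme,lme$. This is type S2.
\end{proof}

\subsection{Obstructions for two populations}
\begin{lemma}\label{lem:multi}
If $j$ is active and $\beta_j=0$, then $(\HH_v,\HH_j)$ is an obstruction of type \textup{M2}.
\end{lemma}
\begin{proof}
Note that $j\ne v$. Nonnegativity of the upper endpoint in \eqref{eq:endpoints} gives $w(Z)\le1$. By Lemmas~\ref{lem:edges} and~\ref{lem:tight}, $w$ is a unit vector and $n\le3$. Therefore $G_j$ is a simplex with vertices $(0,0)$ and $(\ee_l,1)$, where $l$ ranges over a nonempty set $R\subseteq Z$. Moreover $\alpha_l=1$ for $l\in R$.

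Let $T_l$ be the edge from $(0,0)$ to $(\ee_l,1)$. Any edge of $G$ with $j$-summand $T_l$ has $w=\ee_l$. So, for some $k\ne l$, its points satisfy
\begin{equation}\label{eq:line}
u=\beta\ee_k+y\ee_l .
\end{equation}

We claim that $R=Z$. Otherwise project $G$ to the coordinates $u_{Z\setminus R}$, obtaining a full-dimensional polytope $P$. These coordinates vanish on $G_j$, so the preimage of any vertex of $P$ is a face with $j$-summand $G_j$. By (F2), this face contains an edge of the form \eqref{eq:line}. Hence each vertex of $P$ is $0$ or $\beta\ee_k$ with $k\in Z\setminus R$. Being full-dimensional, $P$ is the simplex on all these points. It has a facet $u_k=0$, whose preimage is a facet of $G$. This contradicts Lemma~\ref{lem:facets}(b) and proves the claim.

If $n=3$, Lemma~\ref{lem:tight} gives $u_l+u_m\ge y$ on $G_j$, which fails at the vertex $(\ee_k,1)$. So $n=2$. Writing $Z=\{a,b\}$, the traces of $\HH_j$ are $\varnothing,ae,be$.

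An edge of $G$ with $j$-summand $T_a$ is a facet, and $u_a=y$ on all its summands. Since $u_a<y$ at $(\ee_b,1)\in G_j$, this facet maximizes $u_a-y$. Thus $x_a\le x_e$ on every $G_i$, and likewise $x_b\le x_e$. A strategy of $\HH_v$ also satisfies $x_a+x_b-x_e=\beta_v>0$. Its trace must therefore be $abe$, and $\HH_v$ has only this strategy.
\end{proof}

The case $n=1$ and Lemmas~\ref{lem:single} and~\ref{lem:multi} together prove Proposition~\ref{prop:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:witness} gives (i)$\Rightarrow$(ii). If (ii) holds, Proposition~\ref{prop:key} shows that all exposed tuples are safe. This gives (iii), and it gives (i) by Proposition~\ref{prop:cwy}. Obstructions are unsafe, so (iii) implies (ii).

An obstruction involves at most two populations, and its definition does not refer to the others. Applying the equivalence of (i) and (ii) to subsystems therefore shows that (ii) and (iv) are equivalent. Condition (v) is covered by Proposition~\ref{prop:loads}. The last assertion follows from Proposition~\ref{prop:witness}, since $|Z|\le3$.
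\end{proof}

\section{Examples, sharpness, and recognition}\label{sec:examples}
\subsection{Every obstruction is needed}
\begin{proposition}\label{prop:sharp}
For each of the four types there is a nonimmune system with obstructions of that type only. In Theorem~\ref{thm:main}, ``four strategies'' cannot be replaced by ``three'', and ``two populations'' cannot be replaced by ``one''.
\end{proposition}
\begin{proof}
Consider the systems
\[
\begin{array}{ll}
\text{S1:}\ \ \F_v=\{ao,\ bo',\ abe\}, &\qquad \text{M1:}\ \ \F_v=\{a\},\ \F_j=\{o,\ ae\},\\[2pt]
\text{S2:}\ \ \F_v=\{ao,\ abe,\ afe,\ bfe\}, &\qquad \text{M2:}\ \ \F_v=\{abe\},\ \F_j=\{o,\ ae,\ be\}.
\end{array}
\]
Give weight $2$ to $o$ and $o'$, and weight $1$ to the other resources. This exposes the full families, which form an obstruction of the stated type. Systems S1 and M1 have too few strategies or populations to contain another type.

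Type S1 requires strategies $S,T,T'$ for which $S\setminus T$ and $S\setminus T'$ intersect without being nested. In system S2, the differences $S\setminus T$ are $o,o,ao$ for $S=ao$, they are $be,b,a$ for $S=abe$, and they are $bfe,f,b$ for $S=bfe$. The case $S=afe$ is symmetric. So the pattern S1 does not occur.

In system M2, neither family alone contains the pattern S1 or S2. Type M1 would require $abe$ to contain some but not all elements of a difference of two strategies of $\F_j$. These differences are $o,a,b,ae,be$, so the pattern M1 does not occur.

By Proposition~\ref{prop:key}, applied to the tuple regarded as a system, an unsafe tuple with at most three strategies contains the pattern S1 or M1. Hence all such tuples in systems S2 and M2 are safe. Finally, each population of system M1 is immune on its own.
\end{proof}

\subsection{Immune families beyond matroids}
\begin{corollary}\label{cor:classes}
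A single population is immune in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every strategy has at most two resources.
\item The strategies are the vertex covers of a bipartite graph with at least one edge.
\end{enumerate}
\end{corollary}
\begin{proof}
Types S1 and S2 both need a strategy with at least three resources, which proves (a).

For (b), let $(X,Y)$ be the bipartition. Order the covers by inclusion on $X$ and reverse inclusion on $Y$. The join and meet of two covers $S,T$ are covers whose incidence vectors sum to $\chi^S+\chi^T$. They therefore belong to every exposed menu containing $S$ and $T$. The menu of an obstruction is affinely independent, so it must be a chain.

Along a chain, the strategies containing a given resource form an initial or a final segment. In type S1, the resource $e$ forces the strategy with trace $abe$ to be an end of the chain. Then $a$ and $b$ would give two different segments of length two containing that end. In type S2, restrict the chain to the strategies with traces $abe,afe,bfe$. The resources $a,b,f$ would make all three pairs segments. Both situations are impossible.
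\end{proof}

\subsection{Resource minors give no finite list}
One might hope to replace exposure by the usual minor operations on set families. \emph{Deleting} a resource discards the strategies that use it. \emph{Contracting} it removes it from all strategies and keeps the inclusion-minimal results. We regard a family that is empty, or contains the empty strategy, as immune.

\begin{proposition}\label{prop:minors}
There are infinitely many nonimmune families all of whose proper minors are immune.
\end{proposition}
\begin{proof}
For $p\ge3$, take the degenerate projective plane $\{ob_1,\dots,ob_p,\ b_1b_2\cdots b_p\}$. Give weight $1$ to $b_1,b_2$, weight $2$ to the other $b_l$, and weight $2p-3$ to $o$. These weights expose $\{ob_1,ob_2,b_1\cdots b_p\}$, which has type S1 with $Z=\{b_1,b_2\}$ and $e=b_3$.

Deleting $o$ or contracting some $b_l$ leaves at most two strategies. Contracting $o$ or deleting some $b_l$ leaves only strategies with at most two resources. Both properties persist in further minors, and each excludes types S1 and S2.
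\end{proof}

\subsection{Recognition}
\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Enumerate the $O(N^4)$ ways of assigning strategies to the entries of a row in Definition~\ref{def:obstruction}. Each resource in that row prescribes which of the chosen strategies must contain it, and different resources prescribe different sets. So one scan of $E$ decides whether suitable $Z$ and $e$ exist.

If they do, fix $S_i\in\HH_i$ for the one or two populations involved. By rescaling weights, as in \cite[Corollary 3.6]{cwy}, the tuple is exposed if and only if the following system is feasible:
\[
q_r\ge1\ \ (r\in E),\qquad q(S)=q(S_i)\ \ (S\in\HH_i),\qquad q(T)\ge q(S_i)+1\ \ (T\in\F_i\setminus\HH_i).
\]
Tardos's algorithm \cite{tardos} solves a linear program with a number of arithmetic operations polynomial in the encoding length of its constraint matrix. Here that matrix has entries in $\{-1,0,1\}$, so each test is strongly polynomial. By Theorem~\ref{thm:main}, the system is immune exactly when no test succeeds.
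\end{proof}

\section{Conclusion}
Immunity under fixed resource sharing is decided by exposed tuples of at most four strategies from at most two populations. The four obstructions are all necessary, they can be found in strongly polynomial time, and they also decide the monotonicity of equilibrium loads.

Two questions remain. We do not give a procedure that generates all immune systems, which \cite{cwy} also asks for; Corollary~\ref{cor:classes} shows that it would have to include all graphs and all bipartite vertex-cover families, as well as all matroids. We also do not know whether the linear program that tests exposure of an obstruction can be replaced by exchanges among a bounded number of strategies.

\end{document}
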